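\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rk}{\operatorname{rank}}

\title{\bf A Tight Deterministic Bound for\\ Online Balanced Repartitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\em online balanced repartitioning}, communicating nodes are placed on servers of capacity $k$. An algorithm pays for requests between different servers and for migrations. When the online servers have capacity $(2+\eps)k$, the deterministic competitive ratio has been known to lie between $k$ and $O(k\log k)$ since the work that introduced the problem.

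We close this gap for unit migration cost with a polynomial-time, strictly $O(k)$-competitive algorithm. For an arbitrary migration cost we obtain a deterministic $k\cdot\textnormal{poly}(\log\log k)$-competitive algorithm, and its ratio is $O(k)$ given any constant bound for thin spanning trees. Our starting point is the notion of width from non-linear paging. The minimally infeasible sets of our problem are trees with $k$ edges. We store them as linear orders that guide future migrations, and we break an order at a single link when it grows too long.
\end{abstract}

\section{Introduction}

In the {\em online balanced repartitioning} problem, also called dynamic balanced graph partitioning, $n$ nodes are spread over $\ell$ servers, each holding $k=n/\ell$ of them. Pairs of nodes ask to communicate, one pair at a time. A request is free if its two nodes share a server and costs one otherwise. Nodes may be migrated, at a price, and the goal is to minimize the total cost of communication and migration.

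The problem was introduced by Avin, Bienkowski, Loukas, Pacut, and Schmid \cite{avin}. They showed that no deterministic algorithm is better than $k$-competitive, even with much larger servers. They also gave an $O(k\log k)$-competitive algorithm, \textsc{Crep}, for servers of capacity $(2+\eps)k$. Forner, R\"acke, and Schmid \cite{forner} later achieved the same ratio in polynomial time. To our knowledge, this is still the best published deterministic bound for arbitrary requests. In this paper we study whether the logarithm is needed.

\subsection{Our Model}

We are given a set $V$ of $n=k\ell$ nodes, an initial placement with $k$ nodes on each of $\ell$ servers, and an integer {\em migration cost} $\alpha\geq1$. In step $t$ a request $(u_t,v_t)$ arrives. The algorithm may migrate nodes, paying $\alpha$ for each, and then pays $1$ if $u_t$ and $v_t$ are on different servers. Our bounds also hold if a request has to be served before migrating.

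The online algorithm may keep up to $(2+\eps)k$ nodes on a server, and we assume that $4/k\leq\eps\leq1$.\footnote{For $1/k\le\eps<4/k$ we have $\log k=O(1/\eps)$, so the bound $O(k\log k/\eps)$ of \cite{avin} is already $O(k/\eps^2)$.} It is compared with an optimal offline solution that starts from the same placement and keeps at most $k$ nodes on a server. We write $\OPT$ both for this solution and for its cost. An algorithm is {\em $\rho$-competitive} if it pays at most $\rho\cdot\OPT+\beta$, where $\beta$ does not depend on the requests, and {\em strictly} so if $\beta=0$. Two versions of the problem appear in the literature.
\begin{itemize}
\item {\em Unit migration cost.} Here $\alpha=1$, as in \cite{ring,bisection}.
\item {\em General migration cost.} Here $\alpha$ is arbitrary and the ratio should not depend on it, as in \cite{avin}.
\end{itemize}

\subsection{Motivation}

The problem models the placement of virtual machines in a datacenter. Collocating machines that exchange much data saves bandwidth, but moving a machine consumes bandwidth as well \cite{avin}. Spare capacity is natural in this setting, and it is also needed for a ratio that is independent of the number of servers. Without it, every deterministic algorithm is $\Omega(k\ell)$-competitive \cite{pacut}, and even the case of two servers is difficult \cite{bisection}. With capacity $(1+\eps)k$ for small $\eps$, the deterministic ratio still grows linearly with $\ell$ \cite{henzinger}.

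Ratios below $k$ have been obtained for restricted inputs. One example is randomized algorithms for requests that lie on a fixed ring \cite{ring,basiak}. Another is the {\em learning} variants \cite{henzinger,learning}, in which all requests are consistent with one hidden placement. We make no assumption on the requests.

\subsection{Our Results and Techniques}

We first treat unit migration cost and then the general case.

\subsubsection{Unit Migration Cost}

Doron-Arad and Naor \cite{nonlinear} study paging with an arbitrary monotone feasibility constraint. They show that its deterministic ratio equals the {\em width}, which is the largest size of a minimally infeasible set, minus one. Every solution has to break each such set, and their algorithm evicts just enough to do so. To apply this view, think of pairs of nodes as pages.

\begin{definition}
A set of pairs is {\em infeasible} if the graph it forms has a connected component with more than $k$ nodes. The {\em minimally infeasible} sets are thus the trees with $k$ edges, and the width is $k-1$.
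\end{definition}

The width suggests that the right ratio is $\Theta(k)$. The result of \cite{nonlinear} does not prove this, because it counts only evictions, and exchanging one pair for another may force $\Theta(k)$ nodes to migrate. We show that the width nevertheless gives the right order.

\begin{theorem}\label{thm:unit}
For $\alpha=1$ there is a deterministic polynomial-time algorithm that is strictly $O(k/\eps^2)$-competitive.
\end{theorem}

For any $\alpha$, the same algorithm is $O(\alpha k/\eps^2)$-competitive. Together with the lower bound of \cite{avin}, which we recall in Appendix~\ref{sec:hardness}, this gives the following.

\begin{corollary}\label{cor:tight}
For fixed $\eps$ and $\alpha$, and $\ell>2+\eps$, the deterministic competitive ratio of online balanced repartitioning is $\Theta(k)$.
\end{corollary}

The logarithm in \textsc{Crep} has a clear source. That algorithm merges communicating nodes into components, preferring to move the smaller side. It dissolves a component once it is infeasible, and building the component again may move each node $\log k$ times.

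We store each group of nodes as a list, that is, as a path. Any $k+1$ consecutive nodes span a minimally infeasible set, so $\OPT$ cuts every list into {\em runs} of at most $k$ collocated nodes. The lists are ranked. On a request, the node in the lower list {\em climbs} to the position next to its partner. A run can attract only the $k$ nodes on its own server of $\OPT$, so we can prepay $k$ climbs for it. When a list becomes too long we break a single link, which creates at most one run. The spare capacity ensures that there are more than $k$ climbs per break, and hence the process dies out unless $\OPT$ pays. Monochromatic segments also appear in the analysis of ring demands \cite{ring}. There the order is part of the input, whereas here it is built from the requests.

\subsubsection{General Migration Cost}

For large $\alpha$, one request is too little evidence for a migration. We therefore gather requests as \textsc{Crep} does, so that an infeasible component comes with $\alpha$ disjoint infeasible trees. On average these trees are broken by $\OPT$ in few places, but a deterministic algorithm has to commit to one order. The loss in this step is bounded by the following parameter. Write $\delta_G(X)$ for the edges of $G$ with exactly one end in $X$.

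\begin{definition}\label{def:thin}
Let $\theta=\theta(k,\alpha)\geq1$ be the least number such that every $\alpha$-edge-connected multigraph $G$ on at most $k$ vertices has a spanning tree $T$ with
$|\delta_T(X)|\leq\frac{\theta}{\alpha}\,|\delta_G(X)|$ for all vertex sets $X$.
\end{definition}

\begin{theorem}\label{thm:general}
For every $\alpha\geq1$ there is a deterministic $O(\theta k/\eps^3)$-competitive algorithm.
\end{theorem}

Clearly $\theta\leq\alpha$. Anari and Oveis Gharan \cite{thin} proved that every $\alpha$-edge-connected multigraph on $N$ vertices has a spanning tree that contains at most a $\textnormal{poly}(\log\log N)/\alpha$ fraction of every cut. Hence we improve on $O(k\log k)$ for all migration costs.

\begin{corollary}
For fixed $\eps$ and every $\alpha$, there is a deterministic $k\cdot\textnormal{poly}(\log\log k)$-competitive algorithm.
\end{corollary}

An absolute bound on $\theta$, as asserted by the strong form of Goddyn's thin tree conjecture (see \cite{thin}), turns Theorem~\ref{thm:general} into the optimal $O(k)$ for all $\alpha$. We do not prove such a bound, so for unbounded $\alpha$ our unconditional result is tight only up to the $\textnormal{poly}(\log\log k)$ factor. We also make no claim about the running time in Theorem~\ref{thm:general}.

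\section{Deterministic Algorithm for Unit Migration Cost}
\label{sec:unit}

In this section we prove Theorem~\ref{thm:unit}. We state the tools for weighted items, as they are used again in Section~\ref{sec:general}. Throughout the paper, let
\[
s=\lfloor\eps k/4\rfloor,\qquad h=k+s,\qquad K=2k+3s .
\]
Then $s\geq1$, $k/s=O(1/\eps)$, and $K+s\leq(2+\eps)k$. The {\em color} of a node in step $t$ is the server on which $\OPT$ holds it when serving the $t$-th request. Each color has at most $k$ nodes. Colors are used only in the analysis.

\subsection{Groups, Lists, and Runs}

Our algorithms maintain a partition of $V$ into {\em groups}. Initially, the groups are the contents of the $\ell$ servers. A {\em transfer} moves one node to another group, possibly a new one. The next lemma assigns groups to servers. It follows the rebalancing argument of \cite{avin} and is proved in Appendix~\ref{sec:omit}.

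\begin{lemma}\label{lem:pack}
Suppose that every group has at most $K$ nodes at the end of each step, and that $N$ transfers are made. Then each group can be kept on a single server, online and with loads at most $K+s$, using $O(N/\eps)$ migrations.
\end{lemma}

An {\em arrangement} is a sequence of lists, where each list is a sequence of {\em items} with positive integer weights. Reading the lists one after another orders all the items. To {\em cut} a list is to replace it, at its place in the sequence, by a prefix followed by the remaining suffix.

Suppose that the items have colors and that each color has total weight at most $k$. A {\em run} is a maximal block of consecutive items of one color within a list. Let $\rk(Y)$ be the number of runs that have the color of item $Y$ and precede the run of $Y$. Our potential is
\[
\Phi=\sum_Y\textnormal{weight}(Y)\cdot\rk(Y).
\]

\begin{lemma}\label{lem:potential}
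The following hold as long as each color has weight at most $k$.
\begin{enumerate}
\item[(a)] Deleting an item does not increase $\Phi$.
\item[(b)] Cutting a list increases $\Phi$ by at most $k$.
\item[(c)] Inserting an item of weight $1$ increases $\Phi$ by at most $3k$.
\item[(d)] Adding new lists with $r$ runs in total at the front increases $\Phi$ by at most $rk$.
\item[(e)] Let $Y$ precede $Z$ and have the same color. Moving $Z$ to the position right after $Y$, or merging $Z$ into $Y$, does not increase $\Phi$. If $Y$ and $Z$ were in different lists, then $\Phi$ drops by at least the weight of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A deletion can only remove a run or join two runs, so no rank increases. This proves (a). One additional run raises by at most one the ranks in its own color, and so adds at most $k$ to $\Phi$. A cut splits at most one run, which proves (b). An insertion splits at most one run and creates at most one run, and the new item has rank at most $k$. This proves (c). In (d), if $r_c$ of the new runs have color $c$, then old items of color $c$ gain $r_c$ in rank and new ones have rank at most $r_c$.

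For (e), we have $\rk(Z)\geq\rk(Y)$, and the inequality is strict if the two items are in different lists. Deleting $Z$ increases no rank. Adding its weight to the run of $Y$ changes no run, and gives this weight the rank of $Y$.
\end{proof}

\begin{lemma}\label{lem:cuts}
Suppose that the initial lists, and all new lists not produced by a cut, have weight at most $k$. Suppose also that a total weight of $M$ is added to existing lists, and that both parts of every cut have weight at least $h$. Then there are at most $M/h$ cuts.
\end{lemma}

\begin{proof}
Consider $\sum_L\max\{0,\textnormal{weight}(L)-h\}$ over all lists $L$. It starts at $0$, is never negative, and grows by at most $M$ in total. Each cut decreases it by exactly $h$.
\end{proof}

\subsection{The Algorithm and Its Analysis}

In Algorithm~\ref{alg:unit} the items are single nodes of weight $1$, and the groups are the lists. Empty lists are dropped.

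\begin{algorithm}[h]
\caption{\textsf{Climb}}\label{alg:unit}
Form one list from the nodes of each server, with all orders arbitrary.\;
\For{each request $(u,v)$ whose nodes are in different lists}{
Name the nodes so that the list of $u$ precedes the list of $v$.\;
{\em Climb:} delete $v$ from its list and insert it right after $u$.\;
If the list of $u$ has $2h$ nodes, cut it into two halves.\;
Place the lists on servers by Lemma~\ref{lem:pack}.\;
}
\end{algorithm}

\begin{lemma}\label{lem:climbs}
Algorithm~\ref{alg:unit} makes $M\leq(3k+1)\frac hs\cdot\OPT$ climbs.
\end{lemma}

\begin{proof}
Initially each color forms a single run, so $\Phi=0$. In each step we first account for the migrations of $\OPT$. We delete all the migrated nodes and then insert them, at the same positions, with their new colors. No color exceeds weight $k$ in the process, so by Lemma~\ref{lem:potential}(a,c) each migration adds at most $3k$ to $\Phi$.

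Call a climb {\em good} if $u$ and $v$ have the same color, and {\em bad} otherwise. A good climb lowers $\Phi$ by at least $1$, by Lemma~\ref{lem:potential}(e). A bad climb raises $\Phi$ by at most $3k$, and $\OPT$ pays for its request. By Lemma~\ref{lem:cuts} there are at most $M/h$ cuts, and each raises $\Phi$ by at most $k$. Since $\Phi\geq0$, there are at most $3k\cdot\OPT+kM/h$ good climbs. There are at most $\OPT$ bad ones, and therefore
\[
M\leq(3k+1)\cdot\OPT+\frac kh\,M .
\]
The lemma follows as $1-k/h=s/h$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:unit}:}
Every list has fewer than $2h\leq K$ nodes at the end of a step, so Lemma~\ref{lem:pack} applies. A request inside a list is free, so the communication cost is at most $M$. A climb is one transfer and a cut is $h$ transfers, which gives at most $2M$ transfers by Lemma~\ref{lem:cuts}. The total cost is thus $O(M/\eps)$, and this is $O(k/\eps^2)\cdot\OPT$ by Lemma~\ref{lem:climbs}. Each step takes polynomial time. \qed

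\section{A Deterministic Algorithm for General Migration Cost}
\label{sec:general}

We now prove Theorem~\ref{thm:general}. We first gather requests into infeasible trees and turn these trees into lists. We then let whole components climb. One proof is deferred to Appendix~\ref{sec:omit}.

\subsection{Components and Infeasible Trees}
\label{sec:components}

We maintain a partition of $V$ into {\em components}, initially singletons, and a multiset of {\em pending} requests between different components. A set $\cS$ of at least two components is {\em tight} if it spans exactly $\alpha(|\cS|-1)$ pending requests. A request inside a component is ignored. Any other request is {\em recorded} as follows.
\begin{enumerate}
\item The request becomes pending.
\item If there is a tight set, an inclusion-maximal tight set is {\em merged} into one component $X$. The requests inside $X$ stop being pending.
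\item If such an $X$ has more than $k$ nodes, it is {\em dissolved}. Its nodes become singletons, and all pending requests with an endpoint in $X$ are {\em discarded}.
\end{enumerate}
The merging rule is that of \textsc{Crep} \cite{avin}; see also \cite{forner}. For each node, the steps in which it is dissolved divide time into {\em lives}. Such a step is the last step of the life that it ends.

\begin{lemma}\label{lem:certificate}
At the end of each step, and right after each merge, every set $\cS$ of at least two components spans fewer than $\alpha(|\cS|-1)$ pending requests. Moreover, every component has a {\em certificate}: $\alpha$ edge-disjoint spanning trees, whose edges are requests issued during the current lives of both endpoints.
\end{lemma}

\begin{proof}
We use induction. After a request becomes pending, every set $\cS$ spans at most $\alpha(|\cS|-1)$ pending requests, and every tight set spans the new request. Suppose that the maximal tight set $\cS$ is merged into $X$. A set that does not contain $X$ does not span the new request, so it satisfies the strict bound. If a set $\cT\cup\{X\}$ with $\cT\neq\emptyset$ spanned $\alpha|\cT|$ or more pending requests, then $\cT\cup\cS$ would have been tight, contradicting maximality. Dissolving replaces $X$ by components without pending requests, which preserves the bound.

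By a theorem of Nash-Williams \cite{nash}, a multigraph in which every nonempty set of $r$ vertices spans at most $\alpha(r-1)$ edges is a union of $\alpha$ forests. Thus the $\alpha(|\cS|-1)$ requests spanned by $\cS$ form $\alpha$ spanning trees on $\cS$. Adding the $i$-th of these to the $i$-th trees of the members of $\cS$ gives the $i$-th tree of $X$. A pending request is discarded when a life of either endpoint ends, which proves the last claim.
\end{proof}

Consider a component $X$ formed in step $\tau$. Let $m(X)$ be the number of migrations by $\OPT$ of nodes of $X$ during their current lives, up to and including step $\tau$. Let $b(X)$ be the number of requests in the certificate of $X$ for which $\OPT$ pays. Define
\[
w(X)=m(X)+b(X)/\alpha,\qquad W=\OPT/\alpha .
\]
If no two components of a family share a life of a node, then they count different migrations and different requests. For such a family,
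\begin{equation}\label{eq:sum}
\sum_X w(X)\leq W .
\end{equation}
In particular, this holds for the family of all dissolved components. Let $g(X)$ be the number of colors in $X$ in step $\tau$. An edge is {\em broken} if its ends have different colors. We view an order of $X$ as a path.

\begin{lemma}\label{lem:trees}
We have $w(X)\geq g(X)-1$. Moreover, the certificate of $X$ determines $\alpha$ orders of $X$ that together have at most $2\alpha\, w(X)$ broken edges under the colors of step $\tau$.
\end{lemma}

\begin{proof}
Fix the $i$-th tree of the certificate, and let $b_i$ be the number of its requests for which $\OPT$ pays. Replace each node $v$ by a path of copies $(v,t)$ in increasing order of $t$. Here $t$ ranges over $\tau$ and the times of the tree edges at $v$. Attach the request $(u,v)$ of time $t$ to $(u,t)$ and $(v,t)$. The result is again a tree.

Give $(v,t)$ the color of $v$ in step $t$. A broken edge of the new tree is either a request paid by $\OPT$ or spans a migration, so there are at most $m(X)+b_i$ broken edges. The tree meets at least $g(X)$ colors, and hence $m(X)+b_i\geq g(X)-1$.

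Order $X$ by the first visits to the copies $(v,\tau)$ in a depth-first traversal. If two consecutive nodes differ in color, the traversal crosses a broken edge between them. It crosses each edge twice, so the order has at most $2(m(X)+b_i)$ broken edges. Summing both inequalities over $i$ proves the lemma.
\end{proof}

A dissolved component $D$ is infeasible, so $g(D)\geq2$. By Lemma~\ref{lem:trees},
\begin{equation}\label{eq:size}
w(D)\geq1,\qquad g(D)\leq2w(D),\qquad |D|\leq k\,g(D)\leq2k\,w(D).
\end{equation}
This is the width bound: $O(k)$ lives end for each $\alpha$ that $\OPT$ pays. By \eqref{eq:sum} and \eqref{eq:size}, the total number of lives is at most
\begin{equation}\label{eq:lives}
\Lambda=n+2kW .
\end{equation}

\begin{lemma}\label{lem:service}
At most $(6k+1)\cdot\OPT+2\alpha n$ requests are recorded.
\end{lemma}

\subsection{From Trees to Lists}

The next lemma is the only place where $\theta$ enters.

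\begin{lemma}\label{lem:order}
Let $D$ be dissolved in step $\tau$. Using only its certificate, we can arrange the nodes of $D$ in lists of at most $k$ nodes each that have at most $11\theta\, w(D)$ runs in total, under the colors of step $\tau$.
\end{lemma}

\begin{proof}
Let $w=w(D)$, and let $G$ be the multigraph formed by the $\alpha$ orders of Lemma~\ref{lem:trees}. Among all partitions of $D$ into parts of at most $k$ nodes, choose a partition $\cP$ with the fewest edges of $G$ between different parts. The colors give one such partition, so at most $2\alpha w$ edges join different parts of $\cP$. Each order contributes at least $|\cP|-1$ of them. Hence $|\cP|\leq1+2w\leq3w$, using \eqref{eq:size}.

For $P\in\cP$, restrict each of the $\alpha$ orders to $P$, and let $G_P$ be the union of the resulting paths. Then $G_P$ is $\alpha$-edge-connected, or $P$ is a single node. An edge of a restricted order is either an edge of the original order, or starts at a node whose successor in that order lies in another part. Therefore the graphs $G_P$ have at most $2\alpha w+2\alpha w$ broken edges in total.

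Let $T_P$ be a spanning tree of $G_P$ as in Definition~\ref{def:thin}. In any graph, the number of broken edges is half the sum of the cut sizes of the color classes. So the trees $T_P$ have at most $(\theta/\alpha)\cdot4\alpha w=4\theta w$ broken edges in total. List each part in the depth-first order of its tree. As in Lemma~\ref{lem:trees}, these lists have at most $8\theta w$ broken edges. They thus have at most $|\cP|+8\theta w\leq11\theta w$ runs.
\end{proof}

\subsection{The Algorithm}

Each component is {\em light} or {\em heavy}. The light components are the items of an arrangement, and the weight of an item is its number of nodes. The groups are the lists, together with one group for each heavy component.

A light component $X$ has a counter $\chi(X)\leq s$. It equals $|X|$ plus the total climb of the merges that formed $X$. The counter limits the harm done by a component that $\OPT$ has split: once the counter would exceed $s$, the component becomes heavy and stops climbing. The pseudocode is given in Algorithm~\ref{alg:general}.

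\begin{algorithm}[h]
\caption{\textsf{Merge and Climb}}\label{alg:general}
Make every node a light singleton with $\chi=1$, and form one list from each server.\;
\For{each request that causes a set $\cS$ to be merged into a component $X$ (Section~\ref{sec:components})}{
\uIf{$|X|>k$}{
Remove the members of $\cS$ from their groups. Make the nodes of $X$ light singletons with $\chi=1$, and add the lists of Lemma~\ref{lem:order} at the front.\;
}
\uElseIf{$\cS$ has a heavy member}{
Make $X$ heavy, in the group of one such member.\label{step:join}\;
}
\Else{
Let $Y$ be the first member of $\cS$ in the arrangement, and let $L$ be its list.\;
Let the {\em climb} $c$ be the total weight of the members outside $L$, and set $\chi(X)=c+\sum_{Z\in\cS}\chi(Z)$.\;
\uIf{$\chi(X)>s$}{
Make $X$ heavy, in a new group.\label{step:promote}\;
}
\Else{
{\em Light merge:} make $X$ light, put it in place of $Y$, and delete the other members.\;
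If $L$ has weight at least $2h+s$, cut it after its shortest prefix of weight at least $h$.\;
}
}
Place the groups on servers by Lemma~\ref{lem:pack}.\;
}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:general}}

Items weigh at most $s$, and a light merge adds $c\leq s$ to the weight of $L$. Consequently, a list that is cut has weight in $[2h+s,\,2h+2s)$. Its prefix has weight in $[h,h+s)$, and its suffix has weight in $[h,h+2s)$. So every list weighs less than $2h+s=K$ at the end of a step, and Lemma~\ref{lem:cuts} applies. A heavy component has at most $k$ nodes, so Lemma~\ref{lem:pack} applies as well.

Let $M$ be the total climb of all light merges.

\begin{lemma}\label{lem:M}
$M\leq\frac hs\,(11\theta k+s)\,W$.
\end{lemma}

\begin{proof}
Call a component {\em clean} if all its nodes have the same color and $\OPT$ has migrated none of them during their current lives. Otherwise call it {\em dirty}. A dirty component stays dirty, and every component into which it is merged is dirty. A light merge is clean or dirty according to its result. Write $M=M_{\rm clean}+M_{\rm dirty}$.

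We first bound $M_{\rm dirty}$. Call a light component {\em maximal} if it never takes part in a later light merge. Every light merge belongs to the history of exactly one maximal light component $X$, and the merges in this history have total climb at most $\chi(X)\leq s$. If one of them is dirty, then $X$ is dirty when it is formed. In that case $m(X)\geq1$ or $g(X)\geq2$, so $w(X)\geq1$ by Lemma~\ref{lem:trees}. No two maximal light components share a life. By \eqref{eq:sum}, we get $M_{\rm dirty}\leq sW$.

To bound $M_{\rm clean}$, omit the dirty items from the arrangement, and let $\Phi$ be the potential of what remains. Each remaining item has a single color, and each color has weight at most $k$. Initially $\Phi=0$. We go over all possible events, using Lemma~\ref{lem:potential}.
\begin{itemize}
\item A migration by $\OPT$, a dirty light merge, or the formation of a heavy component can only delete items. By (a), $\Phi$ does not increase.
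\item In a clean light merge all members are clean and have the same color, and each is merged into the first one. By (e), $\Phi$ drops by at least the climb $c$.
\item A cut adds at most $k$, by (b). There are at most $M/h$ cuts.
\item Dissolving $D$ deletes items and adds lists of clean singletons at the front. By (a), (d), and Lemma~\ref{lem:order}, this adds at most $11\theta k\,w(D)$.
\end{itemize}
Since $\Phi\geq0$, inequality \eqref{eq:sum} gives $M_{\rm clean}\leq11\theta kW+kM/h$. Adding the bound on $M_{\rm dirty}$ and using $1-k/h=s/h$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:transfers}
Algorithm~\ref{alg:general} makes $O((M+\Lambda)/\eps)$ transfers.
\end{lemma}

\begin{proof}
Light merges make $M$ transfers. A cut transfers its prefix, which has fewer than $2h$ nodes, so cuts make at most $2M$ transfers. In each life, a node is transferred at most once from a light component to a heavy one, and at most once by being dissolved. These account for at most $2\Lambda$ transfers.

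It remains to count the heavy members that change their group in line~\ref{step:join}. Each causes at most $k$ transfers and reduces the number of heavy components by one. So these members cause at most $kH$ transfers, where $H$ is the number of executions of line~\ref{step:promote}.

In such an execution we have $c\leq|X|$. Hence $s<\chi(X)\leq2|X|+M_X$, where $M_X$ is the total climb of the light merges that formed the members of $X$. A node of a heavy component stays in heavy components for the rest of its life, so different executions involve different lives. Summing gives $sH\leq2\Lambda+M$, and thus $kH=O((M+\Lambda)/\eps)$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:general}:}
Each component lies within one group, so the algorithm pays only for recorded requests. By Lemma~\ref{lem:service}, its communication cost is $O(k)\cdot\OPT+2\alpha n$. By Lemmas~\ref{lem:pack} and~\ref{lem:transfers}, its migration cost is $O(\alpha(M+\Lambda)/\eps^2)$. Substituting Lemma~\ref{lem:M}, equation \eqref{eq:lives}, and $W=\OPT/\alpha$, the total cost is at most
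\[
O(\theta k/\eps^3)\cdot\OPT+O(\alpha n/\eps^2).
\]
The second term does not depend on the requests. \qed

\appendix

\section{Hardness Results}
\label{sec:hardness}

The following lower bound is due to Avin et al.\ \cite{avin}. We include its short proof to complete Corollary~\ref{cor:tight}.

\begin{theorem}[\cite{avin}]
If $\ell>2+\eps$, then for every $\alpha\geq1$ no deterministic algorithm is better than $k$-competitive.
\end{theorem}

\begin{proof}
Arrange the nodes on a cycle. The algorithm cannot keep all of them on one server, so some edge of the cycle always joins two servers. Request such an edge in each of $T$ steps. The algorithm pays at least $1$ per step, either for the request or for a migration.

There are $k$ ways to divide the cycle into arcs of $k$ nodes, and each edge is cut by exactly one of them. Moving to the best one at the start gives $\OPT\leq\alpha n+T/k$. Letting $T$ grow proves the bound.
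\end{proof}

\section{Omitted Proofs}
\label{sec:omit}

\subsubsection*{Proof of Lemma~\ref{lem:pack}}

In each step we compute the new placement by the moves below, and then carry out only the net migrations. Let the {\em excess} be the sum of $\max\{0,\textnormal{load}-K\}$ over all servers. It is initially $0$. We give each new group an arbitrary server and move each transferred node to the server of its group. Overall this takes at most $N$ moves and adds at most $N$ to the excess.

Next, while some server $A$ has load $K+x$ with $x>s$, we {\em repair} it. As the average load is $k$, at every moment some server has load at most $k$. Repeat the following until $A$ has load at most $K$.
\begin{enumerate}
\item Move a group $X$ from $A$ to a server $B$ of load at most $k$.
\item While $B$ has load above $K$, move one of its groups other than $X$ to a server of load at most $k$.
\end{enumerate}
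The groups moved in the second item have at most $k$ nodes in total, so a server that receives one has load at most $2k\leq K$. Since $|X|\leq K$, server $B$ also ends with load at most $K$. The second item is needed only if $|X|>K-k\geq k$, so the two items together move at most $2|X|$ nodes.

The groups taken from $A$ have fewer than $x+K$ nodes in total. A repair therefore makes at most $2(x+K)\leq2(1+K/s)x$ moves, and it lowers the excess by $x$. All repairs together make at most $2(1+K/s)N=O(N/\eps)$ moves. When no repair applies, every load is at most $K+s$. \qed

\subsubsection*{Proof of Lemma~\ref{lem:service}}

A recorded request is in the certificate of a dissolved or final component, or is pending at the end, or is discarded. The certificate of $X$ has $\alpha(|X|-1)$ requests, so there are at most $\alpha\Lambda=\alpha n+2k\cdot\OPT$ requests of the first kind. By Lemma~\ref{lem:certificate}, there are at most $\alpha n$ of the second kind.

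Of the discarded requests, at most $\OPT$ are paid by $\OPT$. Consider any other one, $(x,y)$, issued in step $t$ and discarded when $D$ is dissolved in step $\tau$, where $x\in D$ and $y\notin D$. Assign it to the pair $(D,y)$. Right after $D$ is formed, fewer than $\alpha$ pending requests join it to the component of $y$, by Lemma~\ref{lem:certificate}. So each pair is assigned fewer than $\alpha$ requests.

To count the pairs, fix one assigned request $(x,y)$ for each pair. The nodes $x$ and $y$ have the same color in step $t$, and there are two cases.
\begin{itemize}
\item $\OPT$ migrates neither node in steps $t+1,\ldots,\tau$. Then in step $\tau$ the node $y$ has one of the $g(D)$ colors of $D$. By \eqref{eq:sum} and \eqref{eq:size}, there are at most $\sum_D k\,g(D)\leq2kW$ such pairs.
\item Otherwise, let $t'\leq\tau$ be the first step after $t$ in which $\OPT$ migrates one of them. The two nodes have the same color in step $t'-1$, and $D$ is the component that ends the life of $x$ containing $t'$. So the pair is determined by a migration of $\OPT$, by one of the at most $k$ nodes that shared a server with the migrated node just before, and by which of the two nodes is $x$. As $\OPT$ makes at most $W$ migrations, there are at most $2kW$ such pairs.
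\end{itemize}
Hence at most $\OPT+\alpha\cdot4kW=(4k+1)\cdot\OPT$ requests are discarded. Adding the three bounds proves the lemma. \qed

\end{document}
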